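\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fk}{\mathrm{FK}}
\newcommand{\en}{\mathcal E}
\newcommand{\ber}[1]{\mathrm{Ber}_{#1}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\domi}{\preccurlyeq}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}

\title[The monotonicity window of the energy field]{Optimal dominations for FK percolation and the monotonicity window of the Ising energy field}
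\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cahen and Sep\'ulveda proved that the Ising energy field is monotone in the couplings once it is thinned at a parameter $p\le p(J)=1-e^{-2J}$, and that for $p<p^\dagger(J)=1-e^{-4J}$ it is monotone after a further, unspecified, sprinkling. We describe the whole range between these thresholds, up to universal constants. On graphs with $m\ge4$ edges, after sprinkling at a parameter $r$, monotonicity and the FKG inequality hold if
\[
(1-r)\,m\,e^{-2J}\,\frac{p-p(J)}{p^\dagger(J)-p}
\]
is at most $1/100$, and both can fail if it is at least $100$. In particular, on every finite graph they persist beyond the Edwards--Sokal parameter. The positive result extends to all Potts models. We also find the optimal form of their domination between intersections, or unions, of FK percolations.
\end{abstract}

\maketitle

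\section{Introduction}

Let $G=(V,E)$ be a finite graph, possibly with loops and multiple edges. For an integer $q\ge2$ and couplings $J\in(0,\infty)^E$, the Potts model gives $\sigma\in\{1,\dots,q\}^V$ a probability proportional to
\[
\exp\Big(2\sum_{e\in E}J_e\xi_e\Big),\qquad \xi_{xy}=\one_{\sigma_x=\sigma_y}.
\]
The case $q=2$ is the Ising model. The law $\en_J$ of $\xi$ is called the \emph{energy field}. Already for $q=2$, it need not increase stochastically with $J$ \cite{Hag} and it need not satisfy the FKG inequality \cite{Kla}.

Cahen and Sep\'ulveda \cite{CS} asked how much independent noise repairs these defects. Write $\mu\cap\nu$ and $\mu\cup\nu$ for the laws of the intersection and the union of independent samples. For $p\in[0,1]^E$ and $r\in[0,1)$, set
\[
\en_{J,p,r}=(\en_J\cap\ber p)\cup\ber r,\qquad p(J)=1-e^{-2J},\qquad p^\dagger(J)=1-e^{-4J}.
\]
We call $(J,p,r)$ \emph{monotone} if $\en_{J_1,p,r}\domi\en_{J_2,p,r}$ whenever $J\le J_1\le J_2$. For the Ising model they found two thresholds \cite[Theorems 4.1 and 4.5]{CS}. If $p\le p(J)$, monotonicity and FKG hold with $r=0$, and long cycles show that no larger $p$ works on all graphs. If $p<p^\dagger(J)$, the sprinkled fields are ordered and satisfy FKG for some $r<1$, and this fails at $p^\dagger(J)$ on the cycle $C_4$. The first threshold comes from a new domination for FK percolation. For planar graphs, $\en_{J,p,0}$ is dual to a sprinkled loop $\mathrm O(1)$ model, a family studied in \cite{Kla,HJK}.

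These results say little about the window $p(J)<p<p^\dagger(J)$. No value of $r$ is given, and it is left open in \cite[Remark 4.2]{CS} whether on a fixed graph one can go beyond $p(J)$ with $r=0$. We settle both points with a single criterion, sharp up to universal constants. We begin with the FK domination.

\subsection{Optimal dominations for FK percolation}
For a real $q>0$, let $\fk_{p,q}(\omega)\propto q^{k(\omega)}\prod_e p_e^{\omega_e}(1-p_e)^{1-\omega_e}$, where $k(\omega)$ counts clusters. Theorem 1.1 of \cite{CS} states that $\fk_{p_1p_2,q_1q_2}\domi\fk_{p_1,q_1}\cap\fk_{p_2,q_2}$ for $q_1,q_2\ge1$, together with a dual statement for unions. Versions with $q_2=1$ appear in \cite{LS,Sev}, and comparisons with Bernoulli percolation for $q<1$ are studied in \cite{BFO}.

\begin{theorem}\label{t.fk}
Let $n\ge2$, $q_0,\dots,q_n>0$ and $p_0,\dots,p_n\in(0,1)^E$. Put $\pi_i=p_i/(p_i+q_i(1-p_i))$. With products over $1\le i\le n$ and inequalities understood edgewise,
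\begin{enumerate}
\item[(a)] $\fk_{p_0,q_0}\domi\bigcap_{i=1}^n\fk_{p_i,q_i}$ if $p_0\le\prod p_i$ and $\pi_0\le\prod\min(p_i,\pi_i)$;
\item[(b)] $\fk_{p_0,q_0}\succcurlyeq\bigcup_{i=1}^n\fk_{p_i,q_i}$ if $1-\pi_0\le\prod(1-\pi_i)$ and $1-p_0\le\prod\min(1-p_i,1-\pi_i)$.
\end{enumerate}
Suppose that the $p_i$ are constant and that $q_1,\dots,q_n$ are all at least $1$ or all at most $1$. Then, in both cases, the conditions are necessary for the domination to hold on all finite simple graphs.
\end{theorem}

For example, let $n=2$, $q_1,q_2\ge1$ and $p_0=p_1p_2$. The domination in (a) holds on all graphs if and only if
\[
q_0\ge\frac{q_1(1-p_1)p_2+q_2p_1(1-p_2)+q_1q_2(1-p_1)(1-p_2)}{1-p_1p_2}.
\]
The right-hand side is a weighted average of $q_1$, $q_2$ and $q_1q_2$. It is therefore strictly smaller than the value $q_1q_2$ of \cite{CS}, unless $q_1=q_2=1$.

\subsection{The energy field between the two thresholds}
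The following is our main result.

\begin{theorem}[The monotonicity window]\label{t.main}
Let $q\ge2$ be an integer, let $p<p^\dagger(J)$ on every edge, and let $r\in[0,1)$. Define
\[
\Theta=(1-r)\,e^{-2\min_eJ_e}\sum_{e\in E}\frac{(p_e-p(J_e))_+}{p^\dagger(J_e)-p_e}.
\]
\begin{enumerate}
\item[(i)] If $\Theta\le1/(50q)$, then $(J,p,r)$ is monotone and $\en_{J,p,r}$ satisfies FKG.
\item[(ii)] Let $q=2$, let $G$ be the cycle $C_m$ with $m\ge4$, and let $J$ and $p$ be constant. If $\Theta\ge100$, both properties fail.
\end{enumerate}
\end{theorem}

Part (i) contains the two positive results of \cite{CS}: if $p\le p(J)$ then $\Theta=0$, and if $p<p^\dagger(J)$ then $\Theta\to0$ as $r\to1$. Part (ii) shows that the dependence on $m$, $J$, $p$ and $r$ is correct simultaneously. In particular, for $p>p(J)$ no sprinkling works on all graphs at once. Taking $r=0$ answers the question of \cite[Remark 4.2]{CS} in a quantitative form.

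\begin{corollary}\label{c.pm}
Let $q=2$, $J>0$ and $m\ge4$. Let $p_m$ be the supremum of the constants $p$ for which $(J,p,0)$ is monotone on every graph with at most $m$ edges. Then
\[
\frac1{100}\cdot\frac{e^{2J}}m\le\frac{p_m-p(J)}{p^\dagger(J)-p_m}\le100\cdot\frac{e^{2J}}m .
\]
The same bounds hold for the FKG threshold.
\end{corollary}

Thus $p^\dagger(J)$ and $p(J)$ are the two ends of one family of thresholds, and the crossover occurs at $m\asymp e^{2J}$. At high temperature we can also identify the constant.

\begin{theorem}\label{t.hot}
Let $q\ge2$ be an integer and $p\in(0,1]^E$. Then $(J,p,0)$ is monotone if
\[
\sum_{e\in E}e^{2J_e}\,\frac{(p_e-p(J_e))_+}{p_e}\le1 .
\]
On $C_m$, $m\ge3$, with constant parameters, monotonicity and FKG fail if $(1-r)(m-2)(p-p(J))>p(J)$.
\end{theorem}

For $r=0$ the last condition reads $(m-1)(p-p(J))/p>1$, which for $q=2$ is the obstruction of \cite[Theorem 4.1]{CS}. The two bounds differ by the factor $e^{2J}m/(m-1)$.

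Finally, the upper end of the window depends on $q$. In the terminology of \cite{CS}, the next result concerns weak$^\dagger$ domination.

\begin{theorem}[Potts thresholds]\label{t.potts}
Let $q\ge2$ be an integer. On every finite graph, $(J,p,r)$ is monotone and $\en_{J,p,r}$ satisfies FKG for some $r<1$ provided that $1-p>e^{-4J}$ on every edge. For $q=3$ the weaker condition $(1-p)(2-p)>2e^{-6J}$ suffices. If $J$ and $p$ are constant and $1-p<e^{-2qJ}$, there is a graph on which $(J,p,r)$ is monotone for no $r<1$.
\end{theorem}

For three states, the critical value of $1-p$ thus lies between $e^{-6J}$ and $2e^{-6J}$. We do not determine it exactly for any $q\ge3$. The numerical constants in Theorem \ref{t.main} are not optimized, and we do not know whether the necessity in Theorem \ref{t.fk} has a simple analogue when the $q_i$ lie on both sides of $1$.

\subsection{Ideas of the proofs and organization}
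Section \ref{s.fk} proves Theorem \ref{t.fk}. Sufficiency is the argument of \cite{CS}, based on Holley's inequality, with no loss in the last step. Necessity uses series--parallel graphs.

Section \ref{s.tools} contains the main work. Above $p(J)$, conditioning an edge to be closed makes it antiferromagnetic, so the usual monotone couplings break down. Ginibre's inequality \cite{Gin} compares such an edge with a weakly ferromagnetic one, at a cost. The key observation is that a nontrivial decreasing event forces some edge to be closed with conditional probability at least $1/m$. Revealing that edge first pays the cost. This gives the right order when $p$ is not close to $p(J)$. An interpolation lemma then trades many edges slightly above $p(J)$ for a few edges well above it.

Section \ref{s.energy} deduces the results on the energy field. The counterexamples on cycles use the signed decomposition and the event introduced in \cite[Section 4.2]{CS}.

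\section{The optimal inequality for the FK model}\label{s.fk}

For a measure $\mu$ on $\{0,1\}^E$ of full support, let $\mu(e\mid\eta)$ be the probability that $e$ is open given the configuration $\eta$ off $e$. Holley's inequality \cite{Hol} states that $\mu\domi\nu$ if $\mu(e\mid\eta')\le\nu(e\mid\eta)$ for all $e$ and all $\eta'\le\eta$. Say that $\eta$ \emph{connects} if it joins the endpoints of $e$. Then $\fk_{p_i,q_i}(e\mid\eta)$ equals $p_i$ if $\eta$ connects and $\pi_i$ otherwise \cite[Theorem 3.1]{Gri}.

\begin{proof}[Proof of Theorem \ref{t.fk}]
Let $\omega_i\sim\fk_{p_i,q_i}$, $1\le i\le n$, be independent, and let $\eta'\le\eta$.

For (a), let $\nu$ be the law of $\bigcap\omega_i$. Then $\nu(e\mid\eta)$ is an average of products $\prod\fk_{p_i,q_i}(e\mid\eta_i)$ with $\eta_i\ge\eta$. If $\eta'$ connects, so does every $\eta_i$, and $\nu(e\mid\eta)=\prod p_i\ge p_0$. Otherwise we use $\nu(e\mid\eta)\ge\prod\min(p_i,\pi_i)\ge\pi_0$. In both cases Holley's condition holds.

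For (b), let $\mu$ be the law of $\bigcup\omega_i$. Then $1-\mu(e\mid\eta')$ is an average of products $\prod(1-\fk_{p_i,q_i}(e\mid\eta_i))$ with $\eta_i\le\eta'$. If $\eta$ does not connect, this equals $\prod(1-\pi_i)\ge1-\pi_0$. Otherwise it is at least $\prod\min(1-p_i,1-\pi_i)\ge1-p_0$.

For necessity, fix $\theta\in(0,1)$. Join the endpoints of an edge $e$ by $N=\lfloor\theta^{-L}\rfloor$ further internally disjoint paths of length $L\ge2$. Consider parameters $p,q,\pi$ and put $v=p/(1-p)$. Summing over its edges, each path acts as one edge with $v$ replaced by $q\pi^L/(1-\pi^L)$. Hence
\[
\fk_{p,q}(e\text{ is open})=\frac{v(1+W)}{v(1+W)+W+q},\qquad W=\Big(1+\frac{q\pi^L}{1-\pi^L}\Big)^N-1 .
\]
As $L\to\infty$, this tends to $p$ if $\pi>\theta$ and to $\pi$ if $\pi<\theta$.

Suppose that the domination in (a) always holds. Taking $\theta$ near $0$ and near $1$ gives $p_0\le\prod p_i$ and $\pi_0\le\prod\pi_i$. If $q_1,\dots,q_n\ge1$, these are the stated conditions. If $q_1,\dots,q_n\le1$, note that $\pi_0<\min_{i\ge1}\pi_i$ because $n\ge2$. Taking $\theta$ between these numbers gives $\pi_0\le\prod p_i$, as required. For (b), the extreme values of $\theta$ give $1-p_0\le\prod(1-p_i)$ and $1-\pi_0\le\prod(1-\pi_i)$. A value between $\max_{i\ge1}\pi_i$ and $\pi_0$ gives $1-p_0\le\prod(1-\pi_i)$. This covers both cases.
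\end{proof}

\section{Criteria for monotonicity and the FKG inequality}\label{s.tools}

In this section the integer $q\ge2$ and the number $s=1-r\in(0,1)$ are fixed. Given a finite graph $H$ and positive edge weights $w$, write $\PP_w$ and $\langle\cdot\rangle_w$ for the law on spins proportional to $\prod_ew_e^{\xi_e}$. Put $\delta_{ab}=\one_{\sigma_a=\sigma_b}$. When $w\ge1$, the Edwards--Sokal coupling and the FKG inequality for FK percolation \cite[Theorems 1.13 and 3.8]{Gri} give
\begin{equation}\label{e.griffiths}
\langle\delta_{ab}\rangle_w\ge1/q,\qquad\cov_w(\delta_{ab},\delta_{cd})\ge0 .
\end{equation}

Let $B$ be a finite set of labelled edges, with weights $y_f=e^{2J_f}>1$ and thinning parameters $u_f\in[0,1]$. Given the spins, declare each $f\in B$ \emph{closed} independently with probability $s(1-u_f\xi_f)$. Let $\cS_B$ be the set of closed edges. When $B=E$ and $u=p$, this is the complement of a sample of $\en_{J,p,r}$. From now on, \emph{increasing} refers to inclusion of sets of closed edges.

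\begin{definition}
A \emph{host} for $B$ is any finite graph whose edge set contains $B$, with weights equal to $y$ on $B$ and at least $1$ elsewhere. The pair $(B,u)$ is \emph{regular} if in every host, for all increasing functions $d,d'$ and all vertices $a,b$,
\begin{align}
\cov(d(\cS_B),\delta_{ab})&\le0,\label{e.R1}\\
\cov(d(\cS_B),d'(\cS_B))&\ge0.\label{e.R2}
\end{align}
\end{definition}

Inequality \eqref{e.R2} is the FKG inequality. Inequality \eqref{e.R1} is the infinitesimal form of monotonicity, since
\begin{equation}\label{e.russo}
w_e\,\partial_{w_e}\langle d(\cS_B)\rangle_w=\cov_w(d(\cS_B),\xi_e).
\end{equation}

\subsection{A consequence of Ginibre's inequality}
Write $x'\tle x$ if $1/x\le x'\le x$, and use the same notation edgewise for weight vectors. Note that $x'\tle x$ forces $x\ge1$, and that it holds whenever $1\le x'\le x$.

\begin{lemma}\label{l.ginibre}
Let $w'\tle w$, and let $F$ be a set of edges on which $w'=w$. Let $h=\prod_{f\in F}(\tilde w_f/w_f)^{\xi_f}$, where $\tilde w_f\tle w_f$. Then $\langle h\rangle_{w'}\ge\langle h\rangle_w$.
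\end{lemma}

\begin{proof}
Let $\xi,\xi'$ be the energy fields of two spin configurations $\sigma,\sigma'$. Ginibre's inequality \cite{Gin} states that
\begin{equation}\label{e.gin}
\sum_{\sigma,\sigma'}\prod_i(\xi_{e_i}\pm\xi'_{e_i})\ge0
\end{equation}
for any list of edges and any choice of signs. We recall the reason. Take spins in $\ZZ_q$, so that $\xi_{xy}=q^{-1}\sum_{k=0}^{q-1}\cos(2\pi k(\sigma_x-\sigma_y)/q)$. Substitute $\sigma=(\phi-\psi)/2$ and $\sigma'=(\phi+\psi)/2$, where $\phi,\psi\in\ZZ_{2q}^V$ have the same parity at each vertex. Each sum or difference of two matching cosines takes the form $2g(\phi)g(\psi)$ with $g$ real. For fixed parities, the total is therefore a positive combination of squares.

Up to a positive factor, $\langle h\rangle_{w'}-\langle h\rangle_w$ equals
\begin{equation}\label{e.two}
\sum_{\sigma,\sigma'}\ \prod_{e\notin F}w_e^{\xi_e}(w'_e)^{\xi'_e}\Big[\prod_{f\in F}w_f^{\xi_f}\tilde w_f^{\xi'_f}-\prod_{f\in F}\tilde w_f^{\xi_f}w_f^{\xi'_f}\Big].
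\end{equation}
If $x'\tle x$, then $x^\xi(x')^{\xi'}=\exp(c(\xi+\xi')+c'(\xi-\xi'))$ with $c,c'\ge0$. In particular the bracket has the form $2\exp(\sum c_f(\xi_f+\xi'_f))\sinh(\sum c'_f(\xi_f-\xi'_f))$ with $c_f,c'_f\ge0$. Expand in power series and apply \eqref{e.gin}.
\end{proof}

\subsection{Edges below the Edwards--Sokal parameter}

\begin{lemma}\label{l.fkedges}
A set with at most one edge is regular for every $u$. If $B$ is regular, $A$ is disjoint from $B$, and $u_f\le p(J_f)$ on $A$, then $B\cup A$ is regular.
\end{lemma}

\begin{proof}
For one edge, \eqref{e.R2} is trivial and \eqref{e.R1} follows from \eqref{e.griffiths}.

Let $H$ be a host for $B\cup A$. Let $C$ be the set of edges of $A$ that are closed in the Edwards--Sokal coupling. Given the spins, each $f\in A$ lies in $C$ independently with probability $1-p(J_f)\xi_f$. Put $c_f=su_f/p(J_f)\le s$. Since
\[
s(1-u_f\xi_f)=(s-c_f)+c_f(1-p(J_f)\xi_f),
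\]
we may take $\cS_A=U_1\cup(U_2\cap C)$. Here $U_1,U_2$ are Bernoulli subsets of $A$, independent of everything else, with parameters $s-c_f$ and $c_f/(1-s+c_f)$. The triple $\Xi=(C,U_1,U_2)$ is positively associated, by the FKG inequality for FK percolation.

Given $\Xi$, the spins form a Potts model on the graph obtained by deleting $C$ and contracting $A\setminus C$. This graph is a host for $B$, so \eqref{e.R1} and \eqref{e.R2} hold for $\cS_B\cup\cS_A$ conditionally on $\Xi$. Adding an edge to $C$ amounts to lowering its weight from $\infty$ to $1$. By \eqref{e.R1} for $B$ and \eqref{e.russo}, the conditional mean of $d(\cS_B\cup\cS_A)$ is therefore increasing in $\Xi$. By \eqref{e.griffiths}, that of $\delta_{ab}$ is decreasing. The law of total covariance gives both inequalities.
\end{proof}

\subsection{Revealing the edge most likely to be closed}
Suppose now that $p(J_f)<u_f<p^\dagger(J_f)$ for every $f\in B$. For one such edge, dropping the index, define
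\[
y'=y(1-u),\qquad y^-=1/y',\qquad y^+=\frac{y-sy'}{1-s},\qquad
\theta=s\,\frac{y-y'}{y-y^-}\cdot\frac{y^-+q-1}{y+q-1}.
\]
Then $y'<1<y^-<y<y^+$ and $y'\tle y^-$.

\begin{proposition}\label{p.sparse}
If $\sum_{f\in B}\theta_f\le1$, then $(B,u)$ is regular.
\end{proposition}

We first describe two ways to reveal an edge. For $\xi\in\{0,1\}$ we have
\[
y^\xi=s\,(y')^\xi+(1-s)(y^+)^\xi=\mu\,(y^-)^\xi+(1-\mu)(y^+)^\xi,\qquad \mu=\frac{y^+-y}{y^+-y^-}.
\]
The first identity shows that conditioning $f$ to be closed changes its weight to $y'$, and conditioning it to be open changes its weight to $y^+$. For the second, \emph{mark} $f$ with probability $\mu(y^-/y)^{\xi_f}$ given the spins. Conditioning $f$ to be marked changes its weight to $y^-$, and conditioning it to be unmarked changes its weight to $y^+$. Moreover
\[
s\le\mu=s\,\frac{y^+-y'}{y^+-y^-}\le s\,\frac{y-y'}{y-y^-}.
\]
By the lower bound and $y'<y^-$, we can arrange that a closed edge is always marked. Suppose that all weights $w$ are at least $1$, and let $P\ge1/q$ be the probability that the endpoints of $f$ agree when $f$ is deleted. Then
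\begin{equation}\label{e.mark}
\PP_w(f\text{ is marked})=\mu\,\frac{1+(y^--1)P}{1+(y-1)P}\le\theta_f .
\end{equation}

Fix a graph $H$ containing $B$, and a set $F$ of edges disjoint from $B$ with prescribed weights $y_f\ge1$. For $I\subset B$, an \emph{$I$-pair} is a pair of weight vectors $w'\tle w$ with $w'=w=y$ on $I\cup F$. Let $h(S,\sigma)$ be a function that is increasing in $S\subset B$. For $T\subset B\setminus I$, put $h_{I,T}=h(T\cup\cS_I,\sigma)$.

\begin{claim}\label{c.explore}
Assume that $\sum_B\theta_f\le1$ and that
\begin{equation}\label{e.hyp}
\langle h_{I,T}\rangle_{w'}\ge\langle h_{I,T}\rangle_w\qquad\text{for all $I$, all $T$ and all $I$-pairs.}
\end{equation}
Then, for the same $I,T,w',w$ and every nonempty increasing family $D$ of subsets of $I$,
\[
\langle h_{I,T}\mid\cS_I\in D\rangle_{w'}\ge\langle h_{I,T}\rangle_w .
\]
\end{claim}

\begin{proof}
We use induction on $|I|$. If $\emptyset\in D$, the conditioning is trivial and \eqref{e.hyp} applies. Otherwise every member of $D$ has at least one edge, so
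\[
\sum_{f\in I}\PP_{w'}(f\in\cS_I\mid\cS_I\in D)\ge1\ge\sum_{f\in I}\theta_f .
\]
Choose $f\in I$ such that $\zeta:=\PP_{w'}(f\in\cS_I\mid\cS_I\in D)\ge\theta_f$. Let $w^\pm$ be $w$ with the weight of $f$ replaced by $y_f^\pm$, let $I'=I\setminus\{f\}$, and set
\[
A_-=\langle h_{I',T\cup\{f\}}\rangle_{w^-},\qquad A_+=\langle h_{I',T}\rangle_{w^+}.
\]
Since $(w^-,w^+)$ is an $I'$-pair and $h$ is increasing, \eqref{e.hyp} gives $A_-\ge A_+$.

Under $w'$, condition on the state of $f$. If it is closed, its weight becomes $y'_f$, and the new weights form an $I'$-pair with $w^-$. If it is open, its weight becomes $y_f^+$, and the new weights form an $I'$-pair with $w^+$. In each case $D$ becomes an increasing family on $I'$, which is nonempty unless that case has conditional probability zero. By induction,
\[
\langle h_{I,T}\mid\cS_I\in D\rangle_{w'}\ge\zeta A_-+(1-\zeta)A_+ .
\]
Under $w$, condition instead on the mark of $f$. We always have $h_{I,T}\le h_{I',T\cup\{f\}}$, and $h_{I,T}=h_{I',T}$ when $f$ is unmarked. By \eqref{e.mark} and $A_-\ge A_+$,
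\[
\langle h_{I,T}\rangle_w\le\theta_fA_-+(1-\theta_f)A_+\le\zeta A_-+(1-\zeta)A_+ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.sparse}]
We apply the claim twice. Let $w'\tle w$ be weights equal to $y$ on $B$. Take for $F$ the set of all other edges, with prescribed weights $w$, and take $h=\prod_{f\in F}(w'_f/w_f)^{\xi_f}$. Hypothesis \eqref{e.hyp} is Lemma \ref{l.ginibre}. The claim for $I=B$ and the pair $(w,w)$ says that $h$ and $\{\cS_B\in D\}$ are positively correlated under $\PP_w$. Tilting $\PP_w$ by $h$ gives $\PP_{w'}$, so
\begin{equation}\label{e.dom}
\langle d(\cS_B)\rangle_{w'}\ge\langle d(\cS_B)\rangle_w\qquad\text{for every increasing }d.
\end{equation}
To obtain \eqref{e.R1}, add an edge $ab$ to the host, give it weight $1$ in $w'$ and $1+\varepsilon$ in $w$, and let $\varepsilon\to0$.

Inequality \eqref{e.dom} also holds for every $I\subset B$ in place of $B$. This is hypothesis \eqref{e.hyp} for $F=\emptyset$ and $h(S,\sigma)=d'(S)$. The claim for $I=B$ and the pair $(w,w)$ now gives \eqref{e.R2}.
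\end{proof}

\subsection{An interpolation lemma}
A function is \emph{multi-affine} if it is affine in each variable.

\begin{lemma}\label{l.interp}
Let $I$ be a finite set. For $f\in I$, let $0<\kappa_f\le X_f$ and $\beta_f=\kappa_f(1+1/X_f)$. Let $N,M_1,M_2$ be multi-affine on $\prod_f[-1,X_f]$, with $M_1$ and $M_2$ nonincreasing in each variable. Suppose that $Q=N-M_1M_2$ is nonnegative at every point with at most one positive coordinate. Then $Q(\kappa)\ge0$ if $\sum_f\beta_f\le1/3$. When $M_1=M_2=0$, it suffices that $\sum_f\beta_f/(1+\kappa_f)\le1$.
\end{lemma}

\begin{proof}
For $S\subset I$, let $x^S=-\one_S$ and $Q_S=Q(x^S)\ge0$. For $f\notin S$, let $\Delta_i=M_i(x^{S\cup\{f\}})-M_i(x^S)\ge0$. On the line through $x^S$ in direction $f$,
\[
Q=(1+x_f)Q_S-x_fQ_{S\cup\{f\}}-x_f(1+x_f)\Delta_1\Delta_2 .
\]
This is nonnegative at $x_f=X_f$, so
\begin{equation}\label{e.ratio}
Q_{S\cup\{f\}}\le(1+1/X_f)\,Q_S,\qquad\Delta_1\Delta_2\le Q_S/X_f .
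\end{equation}
Consider the signed product measure $\nu(S)=\prod_{f\in S}(-\kappa_f)\prod_{f\notin S}(1+\kappa_f)$, which has total mass $1$. Every multi-affine $\Phi$ satisfies $\Phi(\kappa)=\sum_S\nu(S)\Phi(x^S)$. Hence
\begin{equation}\label{e.split}
Q(\kappa)=\sum_S\nu(S)Q_S+\cov_\nu\big(M_1(x^S),M_2(x^S)\big).
\end{equation}

The first term equals $\prod_f(1+\kappa_f)\sum_k(-1)^kT_k$, where $T_k=\sum_{|S|=k}Q_S\prod_{f\in S}\frac{\kappa_f}{1+\kappa_f}$. Let $a=\sum_f\beta_f/(1+\kappa_f)$, which is at most $1$ under either hypothesis. By \eqref{e.ratio}, $T_{k+1}\le aT_k$. The first term is therefore at least $(1-a)Q_\emptyset$. This proves the last assertion.

For the second term, order $I$, and let $\nu_{<f}$ be the marginal of $\nu$ on the coordinates before $f$. The usual martingale decomposition of a covariance is an algebraic identity, so it applies to $\nu$:
\[
\cov_\nu(M_1,M_2)=-\sum_f\kappa_f(1+\kappa_f)\sum_{S\subset\{g<f\}}\nu_{<f}(S)\,\bar\Delta_1\bar\Delta_2 .
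\]
Here $\bar\Delta_i$ is $-\partial_fM_i$ evaluated at $x^S$ on the coordinates before $f$, and at $\kappa$ on those after $f$. A nonnegative affine function $\phi$ on $[-1,X_g]$ satisfies $\phi(\kappa_g)\le(1+\kappa_g)\phi(0)$. Thus $0\le\bar\Delta_i\le\Delta_i\prod_{g>f}(1+\kappa_g)$. Put $\beta=\sum_f\beta_f$. By \eqref{e.ratio} and $\kappa_g\le\beta_g$,
\[
|\cov_\nu(M_1,M_2)|\le Q_\emptyset\sum_f\beta_f\prod_{g>f}(1+\kappa_g)^2\prod_{g<f}(1+\kappa_g+\beta_g)\le\beta e^{2\beta}Q_\emptyset .
\]
Since $a\le\beta\le1/3$ and $e^{2/3}<2$, \eqref{e.split} gives $Q(\kappa)\ge(1-\beta-\beta e^{2\beta})Q_\emptyset\ge0$.
\end{proof}

We will use the lemma in the variables $x_f$ defined by $u_f=p(J_f)(1+x_f)$, in a fixed host. The mean of any function of $\cS_B$ and the spins is multi-affine in these variables. For \eqref{e.R1}, take $N=-\cov(d,\delta_{ab})$ and $M_1=M_2=0$. For \eqref{e.R2}, take $N=\langle dd'\rangle$, $M_1=\langle d\rangle$ and $M_2=\langle d'\rangle$. These last two means are nonincreasing in each $u_f\in[0,1]$.

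\section{On the energy field}\label{s.energy}

Throughout, $s=1-r$ and $\rho_f=e^{-2J_f}=1/y_f$. For an edge with $p_f>p(J_f)$, set
\[
t_f=\frac{p_f-p(J_f)}{p^\dagger(J_f)-p(J_f)},\qquad\kappa_f=\frac{p_f}{p(J_f)}-1=\rho_ft_f .
\]
The last equality holds because $p^\dagger(J_f)=(1+\rho_f)p(J_f)$. On the other edges put $t_f=0$.

\subsection{Upper bounds: the cycle}
Let $G=C_m$ have edges $0,\dots,n$, where $n=m-1\ge2$. Take $J$ and $p>p(J)$ constant. The number of colourings with a prescribed set of $k$ disagreeing edges is $(q-1)^k+(q-1)(-1)^k$. Hence, for some $\lambda\in(0,1)$,
\[
\en_J=\lambda\,\ber{y/(y+q-1)}+(1-\lambda)\,\ber{y/(y-1)},
\]
where the second product measure is signed. After thinning and sprinkling, an edge is closed with respective weights $\alpha$ and $-\gamma$, where
\[
\alpha=s\Big(1-\frac{py}{y+q-1}\Big)\in[0,1],\qquad\gamma=s\kappa>0 .
\]
Let $D$ be the event that at least two of the edges $1,\dots,n$ are closed. When each edge is closed independently with weight $x$, its mass is
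\[
g(x)=1-(1-x)^{n-1}(1+(n-1)x)=n(n-1)\int_0^xz(1-z)^{n-2}\,dz .
\]
The law of total covariance gives
\[
\cov(\one_D,\xi_0)=\lambda(1-\lambda)\Big(\frac y{y-1}-\frac y{y+q-1}\Big)\big(g(-\gamma)-g(\alpha)\big).
\]
Suppose that $g(-\gamma)>g(\alpha)$. By \eqref{e.russo}, raising $J_0$ then makes $D$ more likely, so monotonicity fails. The covariance of $D$ with the event that $0$ is open equals $sp\,\cov(\one_D,\xi_0)>0$, so FKG fails too.

If $(m-2)\gamma>1$, then $g(-\gamma)>1\ge g(\alpha)$. This proves the second assertion of Theorem \ref{t.hot}.

\begin{proof}[Proof of Theorem \ref{t.main}\,(ii)]
Here $\Theta=m\gamma/(1-t)$. If $t\le1/2$, then $(m-2)\gamma\ge\Theta/4>1$ and we are done. Let $t>1/2$. For $q=2$,
\[
0<\alpha-\gamma=\frac{2s\rho(1-t)}{1+\rho}\le4\gamma(1-t),
\]
and in particular $\alpha\le3\gamma$. The integral formula for $g$, with $(1+z)^k-(1-z)^k\ge2kz$ for $z\ge0$, gives
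\[
\frac{g(-\gamma)-g(\gamma)}{n(n-1)}\ge\frac23(n-2)\gamma^3,\qquad
\frac{g(\alpha)-g(\gamma)}{n(n-1)}\le\alpha(\alpha-\gamma)\le12\gamma^2(1-t).
\]
Thus $g(-\gamma)>g(\alpha)$ as soon as $(m-3)\gamma/(1-t)>18$. The left-hand side is at least $\Theta/4\ge25$.
\end{proof}

\subsection{Lower bounds}
Monotonicity and FKG are preserved under limits, and $\Theta$ decreases as $r$ increases. We may therefore assume that $r>0$. The hypotheses of Theorems \ref{t.main}\,(i) and \ref{t.hot} are preserved when $J$ increases. By \eqref{e.russo}, it is enough to prove that $(E,p)$ is regular in the first case, and satisfies \eqref{e.R1} in the second.

\begin{proof}[Proof of the first assertion of Theorem \ref{t.hot}]
Let $I=\{f:t_f>0\}$ and $X_f=\rho_f/(1-\rho_f)$, so that $u_f$ ranges over $[0,1]$. Keep $u=p$ off $I$. By Lemma \ref{l.fkedges}, $(E,u)$ is regular whenever at most one edge has $u_f>p(J_f)$. We have
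\[
\beta_f=\frac{\kappa_f}{\rho_f}=t_f,\qquad\frac{\beta_f}{1+\kappa_f}=e^{2J_f}\,\frac{p_f-p(J_f)}{p_f}.
\]
The last assertion of Lemma \ref{l.interp} gives \eqref{e.R1} at $u=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}\,(i)]
Let $\Sigma=\sum_ft_f/(1-t_f)$ and $\rho=\max_f\rho_f$, so that $\Theta=s\rho\Sigma$. If $\Sigma\le1/3$, use the same $I$ and $X_f$ as in the previous proof. Then $\sum\beta_f\le1/3$, and Lemma \ref{l.interp} gives regularity. Assume from now on that $\Sigma>1/3$.

We first bound the cost $\theta$ of an edge with $u=p(J)(1+\tau/y)$, where $0<\tau<1$. We have $y-y'=yu$ and $yy'-1=y(1-\tau)p(J)$. Hence
\begin{equation}\label{e.theta}
\theta=\frac s{1-\tau}\cdot\frac u{p(J)}\cdot\frac{1+(q-1)y'}{y+q-1}\le\frac s{1-\tau}\cdot\frac{y+1}y\cdot\frac q{y+1}\le\frac{qs\rho}{1-\tau}.
\end{equation}

Call $f$ \emph{heavy} if $t_f>1/18$ and \emph{light} if $0<t_f\le1/18$. For a light edge take $X_f=\rho_f/2$, which corresponds to $\tau=1/2$. Then $\beta_f=t_f(\rho_f+2)\le3t_f\le1/6$. Partition the light edges greedily into groups $I_1,\dots,I_k$. We can ensure that $\sum_{I_j}\beta_f\le1/3$ for every $j$, and that this sum exceeds $1/6$ for $j<k$. Then $k\le1+18\sum_{\text{light}}t_f$.

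Consider any $u$ that equals $p$ off the light edges and such that, on each group, $x\in\prod[-1,X_f]$ has at most one positive coordinate. Let $B=\{f:u_f>p(J_f)\}$. It consists of the heavy edges and at most $k$ light ones. By \eqref{e.theta},
\[
\sum_{f\in B}\theta_f\le qs\rho\Big(18\sum_{\text{heavy}}\frac{t_f}{1-t_f}+2k\Big)\le qs\rho\,(2+36\Sigma)\le42q\Theta\le1 .
\]
Proposition \ref{p.sparse} and Lemma \ref{l.fkedges} show that $(E,u)$ is regular.

Apply Lemma \ref{l.interp} to the group $I_1$, with the other coordinates frozen. It shows that $(E,u)$ is regular when $u=p$ on $I_1$ and each later group has at most one positive coordinate. Repeating this for $I_2,\dots,I_k$ shows that $(E,p)$ is regular.
\end{proof}

Corollary \ref{c.pm} follows from Theorem \ref{t.main} with $r=0$, since further thinning preserves both monotonicity and FKG.

\subsection{The second threshold for Potts models}

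\begin{proof}[Proof of Theorem \ref{t.potts}]
The first assertion follows from Theorem \ref{t.main}\,(i) by taking $r$ close to $1$.

Let $q=3$. Redefine $x'\tle x$ to mean that $0<x'\le x$ and $xx'(x+x')\ge2$. As before, this forces $x\ge1$ and holds whenever $1\le x'\le x$. We check that Lemma \ref{l.ginibre} remains true. Take spins in $\ZZ_3$ and substitute $\sigma=\phi-\psi$ and $\sigma'=\phi+\psi$. Orient the edges. As a matrix indexed by the increments of $\phi$ and $\psi$ along an edge, $x^\xi(x')^{\xi'}$ equals $K^++K^-$, where $\bar x=(x+x')/2$ and
\[
K^+=\begin{pmatrix}xx'&1&1\\1&\bar x&\bar x\\1&\bar x&\bar x\end{pmatrix},\qquad
K^-=\frac{x-x'}2\begin{pmatrix}0&0&0\\0&1&-1\\0&-1&1\end{pmatrix}.
\]
Both matrices are positive semidefinite when $x'\tle x$. Exchanging $\xi$ and $\xi'$ changes the sign of $K^-$. The bracket in \eqref{e.two} is thus twice the sum of the products containing an odd number of factors $K^-$. By the Schur product theorem, the summand of \eqref{e.two} is a positive semidefinite kernel in $(\phi,\psi)$. The sum of its entries is therefore nonnegative.

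For an edge with $p>p(J)$, let $y'=y(1-p)$ and now define $y^->1$ by $y^-y'(y^-+y')=2$. The hypothesis $(1-p)(2-p)>2y^{-3}$ says exactly that $y^-<y$. The proof of Proposition \ref{p.sparse} used only Lemma \ref{l.ginibre}, the two properties of $\tle$ just recalled, and the relations $y'<1<y^-<y$ and $y'\tle y^-$. It therefore applies unchanged. The ratio $\theta_f/s$ does not depend on $s$. By continuity, it stays bounded as the coupling of $f$ increases from $J_f$ to the value at which $p(\cdot)$ reaches $p_f$. Beyond that value, Lemma \ref{l.fkedges} covers the edge. Hence one small $s$ makes $(E,p)$ regular for all couplings at least $J$.

Finally, let $q\ge2$ and $1-p<y^{-q}$, so that $y'=y(1-p)<y^{1-q}<1$. Take vertices $a,b_1,\dots,b_q$. Join each pair $b_i,b_j$ by $N$ parallel edges, and join $a$ to each $b_i$ by one edge. Let $e=ab_1$, and let $D$ be the event that all other edges are closed. Conditioning on $D$ changes their weights to $y'$, whatever the value of $r$. As $N\to\infty$, the $b_i$ have distinct colours with probability tending to $1$ given $D$. Without conditioning, they have the same colour with probability tending to $1$. The odds of $\xi_e=1$ therefore tend to
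\[
\frac y{(q-1)y'}\quad\text{given }D,\qquad\frac{y^q}{q-1}\quad\text{without conditioning},
\]
the first being infinite if $p=1$. The first limit is the larger one. So for $N$ large, $\cov(\one_D,\xi_e)>0$ for every $r<1$, and raising $J_e$ makes $D$ more likely.
\end{proof}

\begin{thebibliography}{HJK26}

\bibitem[BFO25]{BFO}
V.~Beffara, C.~Faipeur and T.~Oke.
A new bound for the critical point of the FK model for $q<1$.
arXiv:2512.16486, 2025.

\bibitem[CS26]{CS}
P.~Cahen and A.~Sep\'ulveda.
Stochastic dominations for FK percolation and sharp thinning thresholds for the Ising energy field.
arXiv preprint, June 2026.

\bibitem[Gin70]{Gin}
J.~Ginibre.
General formulation of Griffiths' inequalities.
\emph{Comm. Math. Phys.} 16:310--328, 1970.

\bibitem[Gri06]{Gri}
G.~R. Grimmett.
\emph{The Random-Cluster Model}.
Springer, 2006.

\bibitem[H\"ag96]{Hag}
O.~H\"aggstr\"om.
A note on (non-)monotonicity in temperature for the Ising model.
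\emph{Markov Process. Related Fields} 2:529--537, 1996.

\bibitem[HJK26]{HJK}
U.~T. Hansen, J.~Jiang and F.~R. Klausen.
A general coupling for Ising models and beyond.
\emph{Electron. J. Probab.} 31, paper no.~117, 2026.

\bibitem[Hol74]{Hol}
R.~Holley.
Remarks on the FKG inequalities.
\emph{Comm. Math. Phys.} 36:227--231, 1974.

\bibitem[Kla22]{Kla}
F.~R. Klausen.
On monotonicity and couplings of random currents and the loop-$\mathrm O(1)$-model.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 19:151--161, 2022.

\bibitem[LS24]{LS}
A.~Lelli and A.~Stauffer.
Mixing time of random walk on dynamical random cluster.
\emph{Probab. Theory Related Fields} 189:981--1043, 2024.

\bibitem[Sev24]{Sev}
F.~Severo.
Slab percolation for the Ising model revisited.
\emph{Electron. Commun. Probab.} 29:1--11, 2024.

\end{thebibliography}

\end{document}
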